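\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The Exact Margin of Feedback Stabilization under\\ Unknown Time-Varying Input Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Predictor feedback is known to tolerate unknown variations of the input delay when they are small enough. In this paper we ask how large a variation any controller can tolerate. The delay may vary arbitrarily, provided that commands reach the plant in the order in which they were issued. We show that if the linearization of a nonlinear plant has spectral abscissa $a>0$, then no causal controller exponentially stabilizes it for all such delays in $[0,h]$ when $ah\geq\ln4$. The constant is exact. For stabilizable single-input plants with one real unstable pole and any number of integrators and stable poles, every $h<(\ln 4)/a$ is tolerated by a sampled-data controller that uses only noisy measurements of the state. For the same plants and a long nominal delay $D$, the tolerable variation is asymptotically $(2/a)e^{-aD}$. The obstruction persists for a smooth stationary random delay, and the positive results cover state-dependent delays. We give two examples, a pendulum on a cart and a scalar plant with a long delay.
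\end{abstract}

\section{Introduction}

A control loop closed through a network is subject to a delay that changes with the load and is not known in advance. A constant, known delay of any length is compensated by predictor feedback \cite{artstein}. The variation of the delay is therefore what limits the design, and one would like to know how much variation feedback can overcome.

Many sufficient conditions are available. Bekiaris-Liberis and Krstic \cite{bk} proved that nonlinear predictor feedback is locally robust to time- and state-dependent delay perturbations of small magnitude and rate, and they raised the question of stochastic perturbations. For linear plants, explicit bounds are given in \cite{kao}, \cite{kk}, \cite{lps}, and random delays are treated in \cite{kong}. The problem of finding more accurate expressions for the tolerable perturbation is posed in \cite{kk}.

The known exact margins concern constant delays and linear time-invariant controllers. Middleton and Miller \cite{mm} showed that a real unstable pole $a$ limits this margin to $2/a$, and that the bound is tight for minimum-phase plants with no other unstable pole. Further bounds appear in \cite{qi}, \cite{ringh}. This limit is due to the class of controllers, since periodic controllers tolerate an arbitrarily large unknown constant delay \cite{md}. Gaudette and Miller \cite{gm} extended the latter result to delays with limited time variation. An exact limit for all causal controllers, of the kind found by Xie and Guo \cite{xie} for uncertain nonlinearities, has to our knowledge not been available for time-varying delays.

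We determine such a limit for order-preserving delays. This class describes first-in first-out channels, and it contains the delays with rate less than one that are assumed in \cite{bk}. We prove that the margin of every plant is at most $(\ln4)/a$, that is, two doubling times of its fastest mode. Equality holds for plants with one real unstable pole. We also prove that the margin of every nonlinear plant equals that of its linearization, and that it is not increased by measuring the past delay or by measuring the state exactly (Section \ref{s2}). We then treat long nominal delays, smooth random delays and state-dependent delays (Section \ref{s3}), and give two examples (Section \ref{s4}).

The upper bound comes from a sawtooth delay that is reset at Poisson times. After multiplication by a random sign, the mean of the unstable mode becomes uncontrollable. The controller is built from the same sign process, and this is why the two bounds meet. Random coefficients have long served as an obstruction to stabilization \cite{athans}, \cite{elia}. Sawtooth delays are standard in sampled-data control \cite{fridman}, and our treatment of integrators follows the low-gain idea \cite{lin}. The constant $\ln 4$ also appears, as a sufficient condition in a different problem, in \cite{xue}.

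\textit{Notation}: $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the supremum norm, and $\E$ the expectation. The letter $C$ denotes constants that may change from line to line and never depend on the delay function or on the initial condition.

\section{Exact delay margin for nonlinear systems}\label{s2}

We consider the plant
\begin{equation}\label{plant}
\dot X(t)=f\big(X(t),U(\phi(t))\big),\qquad \phi(t)=t-d(t),
\end{equation}
where $f\in C^1(\R^n\times\R^m;\R^n)$ and $f(0,0)=0$. Its linearization is
\begin{equation}\label{lin}
\dot X(t)=AX(t)+BU(\phi(t)).
\end{equation}
For $D\geq0$ and $h>0$, let $\Phi(D,h)$ be the set of nondecreasing, right-continuous functions $\phi:[0,\infty)\to\R$ such that $D\leq d(t)\leq D+h$. For differentiable delays, monotonicity means $\dot d\leq1$. We write $H=D+h$ and
\[
\Pi(t)=|X(t)|+\sup_{t-H\leq\theta<t}|U(\theta)|.
\]

A \emph{controller} is any rule that assigns an input $U$ to each initial condition and each $\phi$, in such a way that $U(t)$ is measurable in $(t,\phi)$ and depends on $\phi$ only through its restriction to $[0,t)$. This includes all well-posed measurable feedback laws, whether nonlinear, time-varying or adaptive. It even allows the past delay to be measured.

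The plant \emph{tolerates} $\Phi(D,h)$ if there are a controller and $M,\gamma,r>0$ such that
\[
\Pi(t)\leq Me^{-\gamma t}\Pi(0)\qquad\text{for all }t\geq0,
\]
whenever $\phi\in\Phi(D,h)$ and $\Pi(0)\leq r$. The \emph{margin} $h^*(D)$ is the supremum of the tolerated $h$. A plant that tolerates $\Phi(D,h)$ also tolerates $\Phi(D,h')$ for $h'<h$. It tolerates $\Phi(0,h)$ as well, because the controller can postpone its commands by $D$.

Our positive results use much less information. Add a disturbance $w(t)$ to the right-hand side of (\ref{plant}). We say that $\Phi(D,h)$ is tolerated \emph{by sampled feedback} if there is a controller that receives only the samples $Y_k=X(kT)+e_k$, holds $U$ constant between them, and achieves
\begin{equation}\label{iss}
\Pi(t)\leq Me^{-\gamma t}\Pi(0)+M(\|w\|+\|e\|)
\end{equation}
whenever $\phi\in\Phi(D,h)$ and $\Pi(0)+\|w\|+\|e\|\leq r$. For a linear plant we require $r=\infty$.

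\begin{assumption}\label{as}
The input is scalar, the pair $(A,B)$ is stabilizable, and $A$ has a simple eigenvalue $a>0$. Every other eigenvalue is zero or has negative real part.
\end{assumption}

\begin{theorem}\label{main}
Let $a>0$ be the largest real part of an eigenvalue of $A$.
\begin{enumerate}
\item[(i)] If the plant (\ref{plant}) tolerates $\Phi(D,h)$ for some $D\geq0$, then $ah<\ln4$.
\item[(ii)] If Assumption \ref{as} holds and $ah<\ln4$, then the plant tolerates $\Phi(0,h)$ by sampled feedback.
\end{enumerate}
In particular, under Assumption \ref{as}, $h^*(0)=(\ln4)/a$.
\end{theorem}

\begin{theorem}\label{red}
For every plant (\ref{plant}) and every $D\geq 0$, the margin $h^*(D)$ equals the margin of the linearization (\ref{lin}). Every $\Phi(D,h)$ with $h<h^*(D)$ is tolerated by sampled feedback.
\end{theorem}

We first reduce the problem to a finite horizon. A \emph{contraction} for $\Phi(D,h)$ consists of a time $L>H$ and a controller $U(t)=K(t,\phi)X(0)$ for (\ref{lin}) with zero initial actuator state. We require that $K$ be bounded, that $K=0$ for $t\geq L-H$, and that $|X(L)|\leq|X(0)|/4$ for all $\phi\in\Phi(D,h)$.

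\begin{lemma}\label{lcon}
If (\ref{plant}) tolerates $\Phi(D,h)$, then a contraction for $\Phi(D,h)$ exists, and (\ref{lin}) tolerates $\Phi(D,h)$.
\end{lemma}

\begin{proof}
Fix $t_1>0$ and let $L=t_1+H$. Start the nonlinear closed loop at $\varepsilon$ times the $i$th unit vector, with zero actuator state. Define the $i$th column of $K(t,\phi)$ as $U(t)/\varepsilon$ for $t<t_1$ and as zero afterwards. The functions $X/\varepsilon$ and $U/\varepsilon$ are bounded by $M$. Hence they satisfy (\ref{lin}) up to a forcing term that tends to zero with $\varepsilon$, uniformly in $\phi$.

For small $\varepsilon$, the linear response to each column therefore has $\Pi(t_1)\leq2Me^{-\gamma t_1}$. So $|X(L)|\leq Ce^{-\gamma t_1}|X(0)|$, with $C$ independent of $t_1$, and a large $t_1$ gives a contraction. To stabilize (\ref{lin}), apply $U=0$ for a time $H$ and then repeat the contraction.
\end{proof}

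\begin{lemma}\label{lsam}
If a contraction for $\Phi(D,h)$ exists and $h'<h$, then (\ref{plant}) tolerates $\Phi(D,h')$ by sampled feedback.
\end{lemma}

\begin{proof}
See Appendix \ref{asam}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
Apply Lemma \ref{lcon} to (\ref{plant}) or to (\ref{lin}), and then apply Lemma \ref{lsam}.
\end{proof}

The next two lemmas give the obstruction. Let $\pi^TA=\lambda\pi^T$ with $\pi\in\mathbb C^n\setminus\{0\}$, and set $x=\pi^TX$ and $u=\pi^TBU$. Then (\ref{lin}) gives
\begin{equation}\label{mode}
\dot x(t)=\lambda x(t)+u(t-d(t)).
\end{equation}
Take a Poisson process of rate $\ell$ on $\R$, and let $N_t(s)$ be the number of its points in $[t-s,t)$. We call a random delay in $\Phi(0,h)$ a \emph{stopped delay} if $d(t)$ is determined by the points up to time $t$ and, for each $t$, is almost surely a stopping time of $N_t(\cdot)$, given by a rule that does not depend on $t$. The basic example is the \emph{sawtooth}, for which $d(t)$ is the smaller of $h$ and the age of the latest point.

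\begin{lemma}\label{lran}
Let $d$ be a stopped delay. Let $\kappa\in\mathbb C$ with $|\kappa|=1$, and set $\chi=\kappa^{N_t(d(t))}$ and $g=\lambda-\ell(1-\kappa)$. Suppose that
\begin{equation}\label{cancel}
\operatorname{Re}g\geq0,\qquad \E\big[\chi e^{-gd(t)}\big]=0 .
\end{equation}
Then, for zero initial actuator state and every controller for which $\E|U|$ is locally integrable,
\begin{equation}\label{grow}
\E\Big[|x(t)|+\int_{t-h}^t|u(\theta)|\,d\theta\Big]\geq e^{t\operatorname{Re}g}\,|x(0)|\qquad\text{for all } t\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma(t)=\kappa^{N_t(t)}$ and $\bar u(t)=\E[\sigma(t)u(t)]$ for $t\geq0$, and let $\bar u(t)=0$ for $t<0$. By causality, $\sigma(s)u(s)$ is a function of $s$ and of the points in $(-\infty,s)$. If $\phi(t)\geq0$, then $\sigma(t)=\chi\,\sigma(\phi(t))$. By the strong Markov property of $N_t$, conditionally on $(\chi,d(t))$ the points before $\phi(t)$ are again Poisson with rate $\ell$. Therefore
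\[
\E[\sigma(t)u(\phi(t))]=\E[\chi\,\bar u(t-d)],
\]
where the law of $(\chi,d)$ does not depend on $t$. The same argument with absolute values shows that $\E|u(\phi(t))|$ is locally integrable.

For $s<t$, independence of increments gives
\[
\E[\sigma(t)u(\phi(s))]=e^{-\ell(1-\kappa)(t-s)}\E[\sigma(s)u(\phi(s))].
\]
Variation of constants in (\ref{mode}), followed by (\ref{cancel}), now yields
\begin{align*}
e^{-gt}\E[\sigma(t)x(t)]&=x(0)+\E\Big[\chi e^{-gd}\int_0^{t-d}e^{-g\theta}\bar u(\theta)\,d\theta\Big]\\
&=x(0)-\E\Big[\chi e^{-gd}\int_{t-d}^{t}e^{-g\theta}\bar u(\theta)\,d\theta\Big].
\end{align*}
Multiply by $e^{gt}$ and use $|e^{g(t-\theta-d)}|\leq1$ for $\theta\geq t-d$.
\end{proof}

For a real eigenvalue $\lambda=a$, take the sawtooth with $\kappa=-1$ and $\ell=a/2$. Then $g=0$ and $\E\chi=2e^{-ah/2}-1$, which vanishes exactly when $ah=\ln4$. Complex eigenvalues allow no longer delay.

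\begin{lemma}\label{lcx}
Let $\operatorname{Re}\lambda=a>0$. There are $h_0\in(0,(\ln4)/a]$, $\ell>0$ and $\kappa$ with $|\kappa|=1$ such that the sawtooth of height $h_0$ satisfies (\ref{cancel}), either for $\lambda$ or for $\bar\lambda$.
\end{lemma}

\begin{proof}
See Appendix \ref{acx}.
\end{proof}

We now construct the controller. By Theorem \ref{red} it may use the past delay. We allow any $D\geq0$ and assume that
\begin{equation}\label{suff}
e^{ah/2}<1+e^{-aD},
\end{equation}
which is $ah<\ln4$ when $D=0$. Under Assumption \ref{as}, the unstable mode of (\ref{lin}) can be scaled so that
\begin{equation}\label{sc}
\dot x=a(x+v),\qquad v(t)=U(\phi(t)).
\end{equation}
Let $U=u_k$ on $[kT,(k+1)T)$, and put
\[
\nu_k=u_k-u_{k-1},\quad \rho=e^{aT},\quad N_1=\lfloor D/T\rfloor,\quad N_2=\lceil H/T\rceil .
\]
The state is \emph{settled} at step $k$ if the last $N_2+1$ commands are equal. Suppose that it is settled at step $0$, and set $v_{-1}=u_{-1}$ and $F_{-1,j}=0$.

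Let $v_k$ and $F_{k,j}$ be the averages over $s\in[kT,(k+1)T)$, with weight proportional to $e^{-as}$, of $v(s)$ and of the indicator of $\{\phi(s)\geq jT\}$. Thus $F_{k,j}$ is the fraction of the increment $\nu_j$ that has reached the plant in step $k$. Because $\phi$ is nondecreasing, $F_{k,j}$ is nondecreasing in $k$. It equals $0$ for $k<j+N_1$ and $1$ for $k\geq j+N_2$. With $z_k=x(kT)+v_{k-1}$, integration of (\ref{sc}) gives
\begin{equation}\label{disc}
z_{k+1}=\rho\,(z_k+v_k-v_{k-1}),\qquad v_k-v_{k-1}=\sum_{j=0}^k(F_{k,j}-F_{k-1,j})\nu_j .
\end{equation}
At time $kT$ the controller knows $z_k$ and all the numbers $F_{k-1,j}$.

\begin{lemma}\label{lcatch}
Under (\ref{suff}) there are $T,\alpha,\beta_0,\beta_1>0$ and a causal rule for $\nu_k$ with the following property. If the initial state is settled with $z_0=1$ and $u_{-1}=0$, then for all $\phi\in\Phi(D,h)$ and $k\geq0$,
\[
\sum_{j\geq0}e^{\alpha jT}|\nu_j|\leq C,\qquad |z_k|\leq Ce^{-\alpha kT},\qquad -\beta_1\leq u_k\leq-\beta_0 .
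\]
\end{lemma}

The first two estimates bring the plant to rest. The third says that it comes to rest at a point $x\geq\beta_0$, whatever the delay does. We need this in order to steer the rest point to the origin.

\begin{proof}
\emph{Step 1: an auxiliary Markov chain.} Define
\[
G(y)=\big(1+y+(1-y)e^{-aD}\big)e^{-ah(1-y)/2}-1,\qquad y\in[-1,1].
\]
This function is convex, $G(1)=1$, and $G(0)>0$ by (\ref{suff}). Put $b=G'(0)$, $c=1-b$ and $\epsilon=G(0)/2$. Convexity gives $b\leq G(1)-G(0)$, so $c>0$. It also gives
\begin{equation}\label{tan}
G(y)-by\geq2\epsilon .
\end{equation}

Let $R_k=e^{\alpha kT}$, and let $\sigma_k\in\{-1,1\}$ be the Markov chain with
\[
\E[\sigma_{k+1}\mid\sigma_k]=\frac{\sigma_kR_k+\rho-1}{\rho R_{k+1}} .
\]
The right-hand side lies in $[-1,1]$ because $R_k\geq1$. The chain serves only to define the coefficients of the controller, which is deterministic. Set
\[
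p_k=\sigma_kR_k-1,\qquad q_k=p_k+c=\sigma_kR_k-b .
\]
Then $\E[p_{k+1}\mid\sigma_k]=p_k/\rho$.

Let $I_j=\{j+N_1,\ldots,j+N_2\}$. We claim that if $T$ and $\alpha$ are small, then for all $j\geq0$, all $i\in\{j-1,j\}$ with $i\geq0$, and $\sigma=\pm1$,
\begin{equation}\label{sign}
\E\Big[\min_{l\in I_j}\sigma q_l\ \Big|\ \sigma_i=\sigma\Big]\geq\epsilon R_j .
\end{equation}
Put $y=\sigma/R_j$. In what follows, $o(1)$ refers to $(T,\alpha)\to0$ and is uniform in $j$. For $l=j+N_1$ we have
\[
\sigma\,\E[\sigma_l\mid\sigma_i=\sigma]=\frac{\sigma+(R_i-\sigma)\rho^{i-l}}{R_l}=y+(1-y)e^{-aD}+o(1).
\]
At each step within $I_j$, the probability of leaving the state $\sigma$ is $T\,(a(1-y)/2+o(1))$, and $(N_2-N_1)T\to h$. Hence the chain equals $\sigma$ throughout $I_j$ with probability $(1+G(y))/2+o(1)$. Since $\sigma q_l/R_j=\sigma\sigma_l-by+o(1)$ on $I_j$, the left-hand side of (\ref{sign}) is $R_j(G(y)-by+o(1))$. The claim follows from (\ref{tan}). Fix such $T$ and $\alpha$.

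\emph{Step 2: the rule.} For $k\geq 0$ with $j-1\leq k\leq j+N_2$, define
\[
V^\sigma_{k,j}(\nu)=\E\Big[\max_{l\in I_j,\ l\geq k}\nu q_l\ \Big|\ \sigma_k=\sigma\Big].
\]
This function is positively homogeneous in $\nu$ and has the following properties.
\begin{enumerate}
\item[(a)] If $k\in I_j$, then $V^\sigma_{k,j}(\nu)\geq\nu(\sigma R_k-b)$.
\item[(b)] If $k<j+N_2$, then $V^\sigma_{k,j}(\nu)\geq\E[V^{\sigma_{k+1}}_{k+1,j}(\nu)\mid\sigma_k=\sigma]$.
\item[(c)] If $k\in\{j-1,j\}$, then $V^\sigma_{k,j}(\nu)\leq-\epsilon R_j|\nu|$ when $\sigma\nu\leq0$, and $V^\sigma_{k,j}(\nu)\geq\epsilon R_j|\nu|$ when $\sigma\nu\geq0$.
\end{enumerate}
Properties (a) and (b) follow from the definition, and (c) follows from (\ref{sign}). Now let
\begin{equation}\label{W}
W^\sigma_k=(\sigma R_k-1)z_k+c\,v_{k-1}+\sum_{j=\max\{0,k-N_2\}}^{k}(1-F_{k-1,j})V^\sigma_{k,j}(\nu_j).
\end{equation}
The rule is to choose $\nu_k$ so that
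\begin{equation}\label{rule}
W_k^+=W_k^-=:W_k .
\end{equation}
We have $F_{k-1,k}=0$. By (c), the function $V^+_{k,k}-V^-_{k,k}$ is linear on each half-line, with slope at least $2\epsilon R_k$. So (\ref{rule}) determines $\nu_k$ uniquely. By induction, each $\nu_k$ is bounded uniformly in $\phi$.

\emph{Step 3: decrease.} Fix $\phi$, so that $z_k$, $v_k$, $\nu_j$ and $F_{k,j}$ are numbers, and average over the chain only. By (\ref{disc}) and $\E[p_{k+1}\mid\sigma_k]=p_k/\rho$,
\[
\E[\,p_{k+1}z_{k+1}+cv_k\mid\sigma_k]=p_kz_k+cv_{k-1}+\sum_{j\leq k}(F_{k,j}-F_{k-1,j})\nu_jq_k .
\]
The coefficient $F_{k,j}-F_{k-1,j}$ is nonnegative and vanishes unless $k\in I_j$. The coefficient $1-F_{k,j}$ is nonnegative and vanishes unless $k<j+N_2$. Their sum is $1-F_{k-1,j}$. Applying (a) to the first and (b) to the second, we get
\[
W_{k+1}=\E[W^{\sigma_{k+1}}_{k+1}\mid\sigma_k=\sigma]\leq W_k+V^\sigma_{k,k+1}(\nu_{k+1})
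\]
for both values of $\sigma$. Choose the one with $\sigma\nu_{k+1}\leq0$. Then (c) gives
\[
W_{k+1}\leq W_k-\epsilon R_{k+1}|\nu_{k+1}|.
\]
At $k=0$ we have $W_0^+=V^+_{0,0}(\nu_0)$ and $W_0^-=-2+V^-_{0,0}(\nu_0)$. So $\nu_0$ is a negative constant, and $W_0\leq-\epsilon|\nu_0|$.

\emph{Step 4: conclusion.} Average (\ref{W}) over $\sigma$ with the weights $(R_k+\sigma)/(2R_k)$. Under this distribution of $\sigma_k$, every $p_l$ with $l\geq k$ has mean zero, so every such $q_l$ has mean $c$. Bounding each maximum from below by one of its terms gives
\[
W_k\geq c\Big(v_{k-1}+\sum_{j\leq k}(1-F_{k-1,j})\nu_j\Big)=c\,u_k .
\]
Together with Step 3, this yields
\[
\epsilon\sum_{j\leq k}R_j|\nu_j|\leq-c\,u_k\leq c\sum_{j\leq k}|\nu_j| .
\]
The first inequality shows that $u_k\leq-\epsilon|\nu_0|/c$. On the right, the terms with $\epsilon R_j\geq2c$ can be absorbed into the left-hand side, and the finitely many other terms are bounded. Hence $\sum_jR_j|\nu_j|\leq C$, and $u_k$ is bounded.

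Finally, (\ref{rule}) and the bound $|V^\sigma_{k,j}(\nu)|\leq CR_j|\nu|$ give
\[
2R_k|z_k|\leq C\sum_jR_j|\nu_j|\leq C. \qedhere
\]
\end{proof}

The rule (\ref{rule}) is a predictor law. For $D=0$, large $k$ and small $T,\alpha$, it approximately cancels $z_k$ against the undelivered increments, each weighted by $e^{-a\tau/2}$, where $\tau$ is the time left until its latest possible arrival. A predictor designed for the largest delay would use $e^{-a\tau}$. This interpretation is not used in the proofs.

\begin{lemma}\label{lfull}
Under Assumption \ref{as} and condition (\ref{suff}), the linearization (\ref{lin}) tolerates $\Phi(D,h)$.
\end{lemma}

\begin{proof}
See Appendix \ref{afull}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Suppose that $ah\geq\ln4$ and that the plant tolerates $\Phi(D,h)$. Let $\lambda$ be an eigenvalue with real part $a$, and take $h_0\leq h$ from Lemma \ref{lcx}. By Lemma \ref{lcon}, the linearization tolerates $\Phi(0,h_0)$. Since $\bar\lambda$ is also an eigenvalue, Lemma \ref{lran} applies. For a small initial state with $x(0)\neq0$, the left-hand side of (\ref{grow}) tends to zero while the right-hand side does not. This is a contradiction.

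(ii) Condition (\ref{suff}) is strict, so Lemma \ref{lfull} applies with a slightly larger $h$. Theorem \ref{red} completes the proof.
\end{proof}

\section{Long, stochastic and state-dependent delays}\label{s3}

We next turn to the regime of \cite{bk}, in which a long nominal delay is perturbed.

\begin{theorem}\label{long}
Let Assumption \ref{as} hold.
\begin{enumerate}
\item[(i)] If (\ref{suff}) holds, then the plant (\ref{plant}) tolerates $\Phi(D,h)$ by sampled feedback.
\item[(ii)] If $h\leq D$ and the plant tolerates $\Phi(D,h)$, then $(e^{aD}-1)(e^{ah}-1)<2$.
\end{enumerate}
Consequently, for $aD\geq\ln(1+\sqrt2)$,
\[
2\ln\big(1+e^{-aD}\big)\leq a\,h^*(D)\leq\ln\frac{1+e^{-aD}}{1-e^{-aD}},
\]
and $h^*(D)=(2/a)e^{-aD}\big(1+O(e^{-aD})\big)$ as $D\to\infty$.
\end{theorem}

For a delay $\hat D+\delta(t)$ with $|\delta|\leq\bar\delta\leq\hat D$, condition (\ref{suff}) takes the symmetric form
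\begin{equation}\label{sym}
e^{-a\hat D}+e^{-a\bar\delta}>1 .
\end{equation}

The sawtooth delay is discontinuous, touches zero and has slope one. The next theorem shows that the bound $\ln4$ does not rely on any of these features. It also gives a limit on robustness to stochastic delays.

\begin{theorem}\label{stoch}
Let $a>0$ be a real eigenvalue of $A$, and let $ah>\ln4$. There are constants $\mu<1$ and $M_0,g>0$, and a stationary random delay with $C^\infty$ paths satisfying
\[
0<d(t)\leq h,\qquad -M_0\leq\dot d(t)\leq\mu ,
\]
for which the following holds. For zero initial actuator state, every controller for (\ref{lin}) with locally integrable $\E|U|$ obeys the exponential growth estimate (\ref{grow}) with this $g$. The random delay does not depend on the controller or on the state.
\end{theorem}

\begin{corollary}\label{state}
Suppose that $\Phi(D,h)$ is tolerated by sampled feedback. Let $d=\delta(t,X(t))$, where $\delta$ is $C^1$ and satisfies
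\[
D\leq\delta\leq D+h,\qquad \delta_t\leq\mu<1,\qquad |\nabla\delta|\leq M_1
\]
for all $t\geq0$ and $|X|\leq1$. Then, with the same controller, every closed-loop solution satisfies (\ref{iss}), after $r$ is reduced by an amount that depends on $\mu$ and $M_1$.
\end{corollary}

The proof of Theorem \ref{long} uses one more random delay.

\begin{lemma}\label{lper}
Let $h\leq D$ and $(e^{aD}-1)(e^{ah}-1)=2$. If $a>0$ is an eigenvalue of $A$, then (\ref{lin}) does not tolerate $\Phi(D,h)$.
\end{lemma}

\begin{proof}
See Appendix \ref{aper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Part (i) follows from Lemma \ref{lfull} and Theorem \ref{red}. For (ii), suppose that the product is at least $2$. Decrease $h$ until it equals $2$, and apply Lemmas \ref{lcon} and \ref{lper}. The value of $h$ that makes the product equal to $2$ is at most $D$ exactly when $aD\geq\ln(1+\sqrt2)$. This gives the displayed bounds.
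\end{proof}

\begin{proof}[Proof of Theorem \ref{stoch}]
Choose $h_0<h$ with $ah_0>\ln4$, and a small $\varepsilon\in(0,h-h_0)$. Let $\omega$ be the piecewise linear function with vertices $(0,h_0)$, $(\varepsilon,3\varepsilon)$ and $(h_0-\varepsilon,h_0)$ that equals $h_0$ outside $[0,h_0-\varepsilon]$. Its slopes lie between $-M_0=-(h_0-3\varepsilon)/\varepsilon$ and $\mu=(h_0-3\varepsilon)/(h_0-2\varepsilon)$.

Let $d_0(t)$ be the minimum of $\omega(t-s)$ over all Poisson points $s$. This function obeys the same slope bounds. It is a stopped delay, because $\omega(\tau)<h_0$ implies $0<\tau<\omega(\tau)$.

Let $\eta=\varepsilon/(2M_0+1)$, let $\psi$ be a smooth probability density supported in $[0,\eta]$, and put
\[
d(t)=(M_0+1)\eta+\int_0^\eta\psi(\theta)\,d_0(t-\theta)\,d\theta .
\]
Then $d$ is smooth, obeys the slope bounds, and satisfies $d_0\leq d\leq d_0+\varepsilon$. The variables $\theta+d_0(t-\theta)$ are stopping times of $N_t$, and they are nondecreasing in $\theta$. So $d(t)$ is known at the stopping time $\eta+d_0(t-\eta)$, and by the slope bound it is at least that large. Hence $d$ is also a stopped delay.

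Take $\kappa=-1$. Suppose that the latest point has age $\tau\in[\varepsilon,h_0-\varepsilon]$ and that no point has age in $(\tau,\tau+3\varepsilon]$. Then $d\in[\tau+\varepsilon,\tau+3\varepsilon]$, so $\chi=-1$. For $\ell=a/2$, the probability of this event tends to $1-e^{-ah_0/2}>1/2$ as $\varepsilon\to0$. Fix $\varepsilon$ so that it exceeds $1/2$.

The function $\ell\mapsto\E[\chi e^{-(a-2\ell)d}]$ is continuous, since it is the mean of a bounded functional of the points in a bounded window. It is positive at $\ell=0$ and negative at $\ell=a/2$. At a zero in between, (\ref{cancel}) holds with $g=a-2\ell>0$, and Lemma \ref{lran} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{state}]
While $\Pi$ and $w$ are small enough, $\dot\phi=1-\delta_t-\nabla\delta\,\dot X\geq(1-\mu)/2$ almost everywhere. Up to any such time, $\phi$ is the restriction of an element of $\Phi(D,h)$, obtained by freezing the delay afterwards. So (\ref{iss}) holds up to that time. For small $r$, this estimate keeps $\Pi$ small for all $t$.
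\end{proof}

\section{Examples}\label{s4}

\subsection{Balancing a pendulum on a cart over a network}

Consider a cart of mass $m_c$ that carries a point mass $m_p$ on a rod of length $l$. The input is the force on the cart. The linearization at the upright position is controllable, with eigenvalues $0,0,\pm a$, where
\[
a=\sqrt{(1+m_p/m_c)\,g_0/l}
\]
and $g_0$ is the gravitational acceleration. Assumption \ref{as} holds. By Theorem \ref{main}, the nonlinear system can be locally exponentially stabilized for all order-preserving delays in $[0,h]$ if and only if $h<(\ln4)/a$. For $l=1$ m and $m_p/m_c=0.1$, the limit is about $0.422$ s.

\subsection{A scalar plant with a long nominal delay}

Consider $\dot X(t)=X(t)+U(t-3-\delta(t))$ with $|\delta|\leq\bar\delta$. Over all gains, the condition of \cite[Theorem 2.1]{kk} certifies the nominal predictor feedback for $\bar\delta<e^{-3}/2\approx0.0249$. That condition covers all measurable perturbations, which form a larger class than ours.

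For order-preserving delays, (\ref{sym}) shows that $\bar\delta=0.0510$ is tolerated. Theorem \ref{long}(ii) shows that no controller tolerates $\bar\delta=0.0526$.

\section{Conclusions}

A constant unknown delay of any length can be overcome by a suitable controller. An order-preserving delay that may vary over two doubling times of the instability cannot. For plants with one real unstable pole, every shorter range $[0,h]$ is tolerated using noisy samples of the state. The exact constant $\ln4\approx1.386$ lies between the values $1$ and $2$ that hold for the scalar plant under constant delays with static and with dynamic linear time-invariant feedback, respectively.

Some questions remain open. For $D>0$ our bounds agree only asymptotically. For complex or multiple unstable poles we have the upper bound and Theorem \ref{red}, but not the value of the margin. Finally, the controller is designed to reach the margin, and we have not optimized its overshoot or its computational cost.

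\appendix

\section{Proof of Lemma \ref{lsam}}\label{asam}

The idea is to run the contraction on a virtual delay that explains the measurements and never moves ahead of the true one.

Choose $T$ such that $L/T$ is an integer and $2T\leq h-h'$. A small $\eta>0$ and a large integer $N$ will be fixed below, and the constants $C$ do not depend on them. A \emph{staircase} is an element of $\Phi(D,h)$ that takes values in $T\mathbb Z$ and is constant on each cell $[iT/N,(i+1)T/N)$. Staircases have finitely many restrictions to each sampling interval.

For $\phi\in\Phi(D,h')$, let $\phi^\circ(t)=T\lfloor\phi(t')/T\rfloor$, where $t'$ is the left end of the cell that contains $t$. Then $\phi^\circ$ is a staircase. If $U$ is constant between samples, then $U\circ\phi=U\circ\phi^\circ$ except on at most $h/T+2$ cells in each sampling interval.

\emph{The controller.} It applies $U=0$ during $\lceil H/T\rceil$ sampling intervals and then repeats the following procedure with period $L$. Shift time so that the current period starts at $0$, regard $U$ as zero at negative times, and put $\xi=Y_0$.

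Given a staircase $\hat\phi$ on $[0,kT)$, apply $U=K(kT,\hat\phi)\xi$ on $[kT,(k+1)T)$. When $Y_{k+1}$ arrives, consider the continuations of $\hat\phi$ to this interval that satisfy
\begin{equation}\label{test}
\Big|Y_{k+1}-e^{AT}Y_k-\int_{kT}^{(k+1)T}e^{A((k+1)T-s)}BU(\hat\phi(s))\,ds\Big|\leq\eta|\xi| .
\end{equation}
Among these, select one with the smallest final value, breaking ties by a fixed order. If none satisfies (\ref{test}), use the continuation $T\lfloor(t'-D)/T\rfloor$, which is always admissible.

The input vanishes on $[L-D-h',L)$, so the next period also starts with zero actuator state.

\emph{The linear plant.} Let $\Delta$ bound the disturbance and the measurement errors during the period. In all cases $|U|\leq C|\xi|$, and hence
\begin{equation}\label{crude}
\sup_{[0,L]}\big(|X|+|U|\big)\leq C(|X(0)|+\Delta).
\end{equation}
With $\phi^\circ$ in place of $\hat\phi$, the left-hand side of (\ref{test}) is at most $C_1(\Delta+|\xi|/N)$. Choose $N\geq2C_1/\eta$.

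Suppose first that $2C_1\Delta\leq\eta|\xi|$. We claim that (\ref{test}) is met at every step, and that the final value of $\hat\phi$ never exceeds that of $\phi^\circ$. Indeed, if this holds on $[0,kT)$, then the restriction of $\phi^\circ$ to the next interval is an admissible continuation of $\hat\phi$, and it satisfies (\ref{test}). The selected continuation therefore satisfies (\ref{test}) and ends no higher. The claim follows by induction.

Since $\hat\phi$ takes values in $T\mathbb Z$, we have $U(\hat\phi(s))=K(\hat\phi(s),\hat\phi)\xi$ whenever $\hat\phi(s)\geq0$. By (\ref{test}), the samples thus follow the trajectory of the contraction for the delay $\hat\phi$, up to an error $C_2\eta|\xi|$. With $\eta=1/(8C_2)$ we get $|X(L)|\leq\frac38|\xi|+\Delta$.

If instead $2C_1\Delta>\eta|\xi|$, then $|X(0)|$ is bounded by a constant times $\Delta$, and (\ref{crude}) applies. In both cases,
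\begin{equation}\label{per}
|X(L)|\leq\tfrac38|X(0)|+C_3\Delta ,
\end{equation}
where $C_3$ may depend on $\eta$, which is now fixed. Iterating (\ref{crude}) and (\ref{per}) gives (\ref{iss}).

\emph{The nonlinear plant.} Given $\varepsilon>0$, we have $|f(X,v)-AX-Bv|\leq\varepsilon(|X|+|v|)$ near the origin. Treat this remainder as part of the disturbance. Estimate (\ref{crude}) holds on every initial part of the period. So, for small $\varepsilon$ and small data, the solution stays near the origin and (\ref{crude}) holds with a larger constant.

The remainder is then at most $C\varepsilon(|X(0)|+\Delta)$. Hence (\ref{per}) holds with $1/2$ in place of $3/8$ and a larger $C_3$. Iteration gives (\ref{iss}) for small $r$. \qed

\section{Proof of Lemma \ref{lcx}}\label{acx}

For $\theta\in[0,3\pi/2]$, let $\xi=\xi(\theta)$ be the positive solution of
\begin{equation}\label{curve}
e^\xi-2\cos\theta=\theta^2e^{-\xi}/\xi^2 .
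\end{equation}
The difference of the two sides is strictly increasing in $\xi$ and changes sign. So the solution is unique and continuous in $\theta$, and $\xi(0)=\ln2$. With $s=\xi+i\theta$, equation (\ref{curve}) says that $|s|=\xi|e^s-1|$. Put $\Lambda=s/(1-e^{-s})$, which is nonzero. Then
\begin{equation}\label{re}
\operatorname{Re}\Lambda=\frac{\xi(e^\xi-\cos\theta)+\theta\sin\theta}{e^\xi+e^{-\xi}-2\cos\theta}.
\end{equation}
We show that $\operatorname{Re}\Lambda\leq\ln4$ along the whole curve.

\emph{The range $\pi\leq\theta\leq3\pi/2$.} Here $\cos\theta\leq0$ and $\sin\theta\leq0$, so $\operatorname{Re}\Lambda\leq\xi$. By (\ref{curve}), $\xi e^\xi\leq\theta<4\ln4$, and hence $\xi<\ln4$. At $\theta=3\pi/2$ we have $\xi e^\xi=\theta$, so $\operatorname{Re}\Lambda=0$.

\emph{The range $0\leq\theta\leq\pi$.} Let $S=2-2\cos\theta$ and $\xi_1=\ln2+\theta^2/33$, so that $\xi_1<1$. Both $\ln(S/\theta^2)$ and $\ln(\xi_1^2e^{\xi_1})$ are concave functions of $\theta^2$, the former by the product formula for the sine. Checking the endpoints $\theta=0$ and $\theta=\pi$ gives
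\[
S\geq\theta^2e^{-\theta^2/10},\qquad \xi_1^2e^{\xi_1}\geq0.96\,e^{\theta^2/10}.
\]
Also $e^{\xi_1}-2\geq2\theta^2/33$. Therefore
\[
\xi_1^2e^{\xi_1}(e^{\xi_1}-2\cos\theta)\geq0.96\cdot\tfrac{35}{33}\,\theta^2\geq\theta^2,
\]
which shows that $\xi\leq\xi_1$.

Now let $P=e^\xi+e^{-\xi}-2$, $\alpha=(\xi/2)\coth(\xi/2)$ and $\beta=(\theta/2)\cot(\theta/2)$. Since $P\alpha=\xi\sinh\xi$ and $S\beta=\theta\sin\theta$, formula (\ref{re}) becomes
\[
\operatorname{Re}\Lambda=\frac{\xi}{1-e^{-\xi}}-\frac{S(\alpha-\beta)}{P+S}.
\]
For $\xi\leq1$ we have $P\leq1.09\,\xi^2$ and $\alpha\geq1+\xi^2/12-\xi^4/720\geq1+P/14$. Moreover $\beta\leq1-\theta^2/12\leq1-S/14$. So the last fraction is at least $S/14\geq2\theta^2/(7\pi^2)$.

The function $\xi/(1-e^{-\xi})$ is increasing and equals $\ln4$ at $\xi=\ln2$. On $(0,1]$ its derivative is at most $1/2+\xi/6\leq2/3$. Thus
\[
\operatorname{Re}\Lambda\leq\ln4+\frac{2\theta^2}{99}-\frac{2\theta^2}{7\pi^2}\leq\ln4 .
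\]

\emph{Choice of the parameters.} Along the curve, $\operatorname{Re}\Lambda/|\Lambda|$ passes continuously from $1$ to $0$, so it takes the value $a/|\lambda|$. After replacing $\lambda$ by $\bar\lambda$ if necessary, we have $\Lambda=\lambda h_0$ with $h_0>0$ and $ah_0\leq\ln4$. Set
\[
\ell=\frac{\xi}{h_0},\qquad \kappa=-\frac{s}{\xi(e^s-1)} .
\]
Then $|\kappa|=1$. Since $\Lambda=s+s/(e^s-1)$, we get $gh_0=\Lambda-\xi+\xi\kappa=i\theta$. So $\operatorname{Re}g=0$ and $(\ell+g)h_0=s$. Finally,
\[
\E[\chi e^{-gd}]=\kappa\ell\int_0^{h_0}e^{-(\ell+g)\tau}d\tau+e^{-(\ell+g)h_0}=\kappa\xi\,\frac{1-e^{-s}}{s}+e^{-s}=0 .
\]
This proves (\ref{cancel}). \qed

\section{Proof of Lemma \ref{lfull}}\label{afull}

\emph{The unstable mode.} Describe a settled state by the pair $(z,u)$, where $u$ is the current command and $x=z-u$. The recursion (\ref{disc}) is linear and involves only $z$ and the increments. So the rule of Lemma \ref{lcatch} can be started at any settled state, with all increments multiplied by $z$. Run it for $J$ steps and then hold the input until the state is settled. The result is a pair $(z^+,u^+)$ with
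\begin{equation}\label{catch}
u^+=u-\beta z,\qquad\beta\in[\beta_0,\beta_1],\qquad|z^+|\leq Ce^{-\alpha JT}|z| .
\end{equation}

Choose $J_0\geq N_2+2$ such that $\beta_0\rho^{J_0-N_2}\geq2$, and let $\vartheta=1/(\beta_1\rho^{J_0})$, so that $\vartheta\leq1/2$. A \emph{round} starts at a settled state $(z,u)$. It issues the increment $\vartheta u$ and holds the input for $J_0$ steps. By (\ref{disc}), this leads to the settled state
\[
\big(\rho^{J_0}z+\vartheta\zeta u,\ (1+\vartheta)u\big),\qquad\zeta\in[\rho^{J_0-N_2},\rho^{J_0}].
\]
The round then applies (\ref{catch}). Since $2\vartheta\leq\beta\vartheta\zeta\leq1$, its outcome satisfies
\[
|u^+|\leq(1-\vartheta)|u|+|z|/\vartheta,\qquad|z^+|\leq Ce^{-\alpha JT}(|z|+|u|).
\]
For large $J$, each round multiplies $|u|+2|z|/\vartheta$ by at most $1-\vartheta/2$.

For any constant $\bar u$, the pair $(x+\bar u,U-\bar u)$ also satisfies (\ref{sc}). Repeated rounds therefore give a regulator that, from any settled state, achieves
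\begin{equation}\label{reg}
|x(t)+\bar u|+|U(t)-\bar u|+|v(t)-\bar u|\leq Ce^{-\gamma t}\big(|x(0)+\bar u|+|u-\bar u|\big).
\end{equation}
The state is settled at the end of every round.

\emph{The remaining modes.} By Assumption \ref{as}, there are coordinates in which (\ref{lin}) consists of three parts. These are the mode (\ref{sc}), a Hurwitz system with state $X_s$ driven by $v$, and a chain of $l\geq0$ integrators $\dot y_1=v$, $\dot y_{i+1}=y_i$. Let $\Theta\geq1$ be a large multiple of the length of a round, and define
\[
|X|_\Theta=|x|+|X_s|+\sum_{i=1}^l\Theta^{-i}|y_i| .
\]
In the variables $\Theta^{-i}y_i$ and the time $t/\Theta$, the chain has the same equations. Its sampled version is controllable. Hence there are numbers $\bar u_1,\ldots,\bar u_l$ such that the input equal to $\bar u_i$ on $[(i-1)\Theta,i\Theta)$ would bring the chain to zero. They satisfy $|\bar u_i|\leq C|X(0)|_\Theta$. Here and below, $C$ is independent of $\Theta$. Put $\bar u_{l+1}=0$.

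Start from a settled state with $u=0$, and run the regulator with target $\bar u_i$ on the $i$th interval, for $i=1,\ldots,l+1$. By (\ref{reg}), the integral of $|v-\bar u_i|$ over each interval is at most $C|X(0)|_\Theta$. In the scaled time it is smaller by the factor $1/\Theta$. So the scaled chain ends within $C|X(0)|_\Theta/\Theta$ of zero.

The last target is zero, so $x$, $X_s$ and the actuator state end exponentially small in $\Theta$, relative to $|X(0)|_\Theta$. Finally apply $U=0$ for $N_2+1$ steps, which costs a factor independent of $\Theta$.

For large $\Theta$, this cycle halves $|X|_\Theta$ and ends at a settled state with $u=0$. An initial pause with $U=0$, followed by repetition of the cycle, gives exponential stability. \qed

\section{Proof of Lemma \ref{lper}}\label{aper}

We use (\ref{mode}) with $\lambda=a$, zero initial actuator state and $x(0)\neq0$. Let $\beta=e^{-ah}$ and $q=\beta/(1+\beta)$. The hypothesis gives $e^{aD}=(1+\beta)/(1-\beta)$.

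Let $\chi_0,\chi_1,\ldots$ be independent signs, each equal to $-1$ with probability $q$. Then $\E\chi_k=e^{-aD}$. Put $\sigma_k=\chi_0\cdots\chi_k$, $\sigma_{-1}=1$ and $\chi_{-1}=-1$. Define $\psi$ on $[0,h]$ by
\[
1-e^{-a\psi(\theta)}=\min\Big\{\frac{1-e^{-a\theta}}{1-\beta},\ 1-\beta\Big\}.
\]
Then $\psi$ is nondecreasing and $\theta\leq\psi(\theta)\leq h$. For $t=kD+\theta$ with $0\leq\theta<D$, set
\[
\phi(t)=\begin{cases}
t-D,&\chi_k=-1,\\
t-D-h,&\chi_k=1,\ \theta\geq h,\\
(k-1)D,&\chi_k=1,\ \theta<h,\ \chi_{k-1}=-1,\\
(k-1)D-h+\psi(\theta),&\chi_k=1,\ \theta<h,\ \chi_{k-1}=1 .
\end{cases}
\]
Every path belongs to $\Phi(D,h)$. Variation of constants and $\E\chi_k=e^{-aD}$ give
\begin{equation}\label{sum}
\E[\sigma_Jx((J+1)D)]=x(0)+e^{aD}\sum_{k=0}^J\E\Big[\sigma_k\int_0^De^{-a\theta}u(\phi(kD+\theta))\,d\theta\Big].
\end{equation}

The commands issued in $(kD,(k+1)D]$ are functions of $\chi_0,\ldots,\chi_k$. They appear only in the terms $k+1$ and $k+2$ of the sum. Write $\tilde u(s)=u(kD+s)$. Conditionally on $\chi_0,\ldots,\chi_k$, their total contribution to the sum is $\sigma_k$ times
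\begin{align*}
&-q\int_0^De^{-as}\tilde u(s)\,ds+(1-q)\beta\int_0^{D-h}e^{-as}\tilde u(s)\,ds\\
&\quad+(1-q)^2\int_0^he^{-a\theta}\tilde u(D-h+\psi(\theta))\,d\theta-q(1-q)\frac{1-\beta}{a}\,\tilde u(D).
\end{align*}
By the definition of $\psi$, the third integral equals
\[
\beta(1+\beta)\int_{D-h}^De^{-as}\tilde u(s)\,ds+\frac{\beta(1-\beta)}{a}\,\tilde u(D).
\]
Since $(1-q)\beta=q$ and $(1-q)(1+\beta)=1$, the total contribution is zero.

Thus only the commands issued in $((J-1)D,JD]$ remain in (\ref{sum}). If $\Phi(D,h)$ were tolerated, then these commands and the left-hand side would tend to zero as $J\to\infty$. This would force $x(0)=0$, a contradiction. \qed

\end{document}
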